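\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp Bounds for the Bilu--Linial Conjecture in Terms of Odd Girth via Ratios of Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bilu--Linial signing conjecture is true for bipartite graphs and false in general. We determine the order of the error as a function of the odd girth. Every edge-weighted graph $G$ with no odd cycle shorter than $g$ has a signing $\sigma$ with
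\[
 \rho(A_\sigma)\le\Bigl(1+\frac{\pi^2}{2g^2}+O(g^{-3})\Bigr)m_G ,
\]
where $m_G$ is the largest root of the matching polynomial. The factor does not depend on the size, the degrees or the weights. Hence in every degree $d$, including $d=3$, the coefficient of $\sqrt{d-1}$ tends to the conjectured value $2$ as the odd girth grows. The conjectured bound holds exactly when every vertex lies on a short cycle and all odd cycles are long enough. The proof shows that a ratio of three determinants obeys the recurrence of the matching polynomial as an inequality. It also gives a deterministic polynomial-time algorithm.

The order $g^{-2}$ is optimal, even when $m_G$ is replaced by the spectral radius of the universal cover. The examples are irregular Ramanujan graphs. They also show that, for every even $r$, some Ramanujan graph has no Ramanujan $r$-lift.
\end{abstract}

\section{Introduction}

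A connected $d$-regular graph is Ramanujan if its adjacency eigenvalues other than $\pm d$ have absolute value at most $2\sqrt{d-1}$. This number is the spectral radius of the $d$-regular tree. More generally, let $T_G$ be the universal cover of a finite connected graph $G$. Following Greenberg~\cite{Gre95}, $G$ is \emph{Ramanujan} if its eigenvalues, other than the Perron eigenvalue and its negative, have absolute value at most $\rho(T_G)$.

Bilu and Linial~\cite{BL06} suggested building such graphs by repeated $2$-lifts. A $2$-lift is encoded by a signing $\sigma$ of the edges. It keeps the eigenvalues of the base graph and gains those of the signed adjacency matrix $A_\sigma$. The construction therefore calls for signings of small spectral radius $\rho(A_\sigma)$.

\begin{conjecture}[Bilu--Linial]\label{conj}
For $d\ge2$, every finite $d$-regular graph has a signing with $\rho(A_\sigma)\le2\sqrt{d-1}$.
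\end{conjecture}

Marcus, Spielman, and Srivastava~\cite{MSS15} proved that every graph has a signing with $\lambda_{\max}(A_\sigma)\le m_G$, where $m_G\le\rho(T_G)$ is the largest root of the matching polynomial. On a bipartite graph the spectrum is symmetric, so
\begin{equation}\label{eq:MSS}
 \rho(A_\sigma)\le m_G\le\rho(T_G).
\end{equation}
Without bipartiteness the conjecture fails. Xu~\cite{Xu26a} found a cubic counterexample, and Beiruty~\cite{Bei26a} found one in every degree $d\ge3$.

For general graphs, the coefficient of $\sqrt{d-1}$ has been lowered from $2\sqrt2$~\cite{RS21} to $(3+\sqrt5)/2$~\cite{LZ26}, then to $1+\sqrt2$~\cite{Bei26a}, and most recently to $\sqrt5$~\cite{Bei26b}. Lin and Zhou~\cite{LZ26} observed that their bound improves when short cycles are absent. They asked whether structural information can restore the Ramanujan threshold on restricted classes of graphs. We show that the odd girth controls the loss in \eqref{eq:MSS}, and we find the exact order of this dependence.

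\subsection{Our contributions}

\subsubsection*{A two-sided bound in terms of odd girth}

The \emph{odd girth} of a graph is the length of its shortest odd cycle. It is infinite for a bipartite graph. For odd $g\ge5$, put
\begin{equation}\label{eq:cg}
 c_g:=\Bigl(1-2\tan^2\frac{\pi}{2g-2}\Bigr)^{-1}=1+\frac{\pi^2}{2g^2}+O(g^{-3}).
\end{equation}

\begin{theorem}[Two-sided signing bound]\label{thm:main}
Let $g\ge5$ be odd. Every finite edge-weighted graph $G$ of odd girth at least $g$ has a signing $\sigma$ with
\[
 \rho(A_\sigma)\le c_g\,m_G .
\]
In particular, if $G$ is unweighted and has maximum degree at most $d$, where $d\ge2$, then $\rho(A_\sigma)\le2c_g\sqrt{d-1}$.
\end{theorem}

Even cycles are unrestricted, and $g$ need not grow with the number of vertices. Letting $g\to\infty$ recovers \eqref{eq:MSS}. We have $2c_9<2.172$, $2c_{11}<2.106$ and $2c_{25}<2.018$, while $\sqrt5>2.236$. Lifts do not decrease the odd girth, so the theorem can be applied along an infinite tower of $2$-lifts.

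Because the bound involves $m_G$, short cycles can pay for the factor $c_g$. This answers the question of Lin and Zhou for a class of graphs that need not be bipartite.

\begin{corollary}[The exact Ramanujan bound]\label{cor:exact}
Let $G$ have maximum degree at most $d$, where $d\ge3$. Suppose that every vertex lies on a cycle of length at most $R$, and that the odd girth is at least $4(4d)^{R/2}$. Then $G$ has a signing with $\rho(A_\sigma)<2\sqrt{d-1}$.
\end{corollary}

\begin{theorem}[Algorithm]\label{thm:alg}
There is a deterministic algorithm with the following property. Its input is an odd $g\ge5$, an integer $d\ge3$, a rational $\eps\in(0,1]$, and a graph of maximum degree at most $d$ and odd girth at least $g$. It returns a signing with $\rho(A_\sigma)<(1+\eps)\,2c_g\sqrt{d-1}$ in time polynomial in the input size and $1/\eps$.
\end{theorem}

\subsubsection*{Sharpness, and Ramanujan graphs without Ramanujan lifts}

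For odd $g$, every signing of the cycle $C_g$ has spectral radius $2$, whereas $m_{C_g}=2\cos(\pi/2g)$. So $c_g$ cannot be lowered below $1+\pi^2/(8g^2)$. This example does not exceed $\rho(T_G)$, which is the threshold that matters for lifts. The next theorem does.

\begin{theorem}[Lower bound]\label{thm:lower}
For every even $r\ge2$ there is $c=c(r)>0$ with the following property. For every odd $g\ge3$ there is a connected planar Ramanujan graph $G$, of girth at least $g$ and maximum degree at most $1536r$, such that every $r$-lift of $G$ has a new eigenvalue of absolute value at least $(1+c/g^2)\rho(T_G)$.
\end{theorem}

Taking the supremum over connected graphs of odd girth at least $g$ with at least one edge, Theorem~\ref{thm:main} and the case $r=2$ of Theorem~\ref{thm:lower} give
\begin{equation}\label{eq:theta}
 \sup_G\ \min_\sigma\ \frac{\rho(A_\sigma)}{\rho(T_G)}=1+\Theta(g^{-2}).
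\end{equation}

Two natural repairs of Conjecture~\ref{conj} are to assume that the base graph is Ramanujan, and to allow lifts of a higher fixed degree $r$. The second is the two-sided form of the theorem of Hall, Puder, and Sawin~\cite{HPS18}, which they left open. For general graphs and even $r$, Theorem~\ref{thm:lower} shows that the two repairs fail even when combined.

The graphs in Theorem~\ref{thm:lower} are irregular. We do not settle Conjecture~\ref{conj} for regular Ramanujan base graphs. For regular graphs we prove only that the error cannot be removed, however large the odd girth is (Proposition~\ref{prop:regular}).

\subsection{Technical overview}

The natural score for a signed matrix $A$ with $\rho(A)<x$ is $\det(xI-A)\det(xI+A)$. Deleting a vertex multiplies it by $ab$, where $a$ and $b$ are diagonal entries of the two resolvents $(xI\mp A)^{-1}$. The cost of inserting a neighbor involves $a+b$. A bound on the product does not give a sharp bound on the sum, because $a$ and $b$ may be very different. Large odd girth does not prevent this. An eigenvalue extremely close to $x$ can inflate $a$ while barely affecting the low moments of $A$.

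We use instead the score
\[
 W(A)=\frac{\det(xI-A)\det(xI+A)}{\det(yI-A)},\qquad y=\bigl(1+O(g^{-2})\bigr)x .
\]
Let $h$ be the corresponding diagonal entry of $(yI-A)^{-1}$. Clearly $h\le a$. Since short odd moments vanish, a Chebyshev polynomial shows that also $h\le b$, however close the spectrum is to $\pm x$. Then $(a-h)(b-h)\ge0$, that is,
\[
 \frac{ab}{h}\ge a+b-h .
\]
The same nonnegative product appears, again with the favorable sign, when a vertex is inserted. So $W$ behaves like a single determinant whose resolvent is $(xI-A)^{-1}+(xI+A)^{-1}-(yI-A)^{-1}$. Its maximum over signings can then be compared with the matching polynomial by induction. The only loss is $y-x$.

For the lower bound we attach many decorated odd cycles weakly to one central vertex. When $r$ is even, every permutation of $r$ points has eigenvalue $1$ or $-1$ on the vectors of sum zero. So in any $r$-lift, each cycle contributes a new eigenvalue at one end of its spectrum. Many cycles use the same end, and their interaction through the center pushes an eigenvalue outward. In the universal cover the cycles become lines, which interact less.

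\subsection{Relation to prior work and recent progress}

Inserting and deleting vertices under a determinant score is due to Jadbabaie, Saberi, and Sra~\cite{JSS26}. Xu~\cite{Xu26b} made the method deterministic for bipartite graphs. Beiruty~\cite{Bei26a,Bei26b} used the score $\det(I-A^2/x^2)$ for his two-sided bounds. Our induction and algorithm follow this framework, including the vertex order and the greedy choice of signs. The new ingredients are the determinant in the denominator and the resolvent comparison that makes it useful. Chebyshev polynomials have been combined with odd girth before, for example by Janzer and Yip~\cite{JY25}.

Mohanty, O'Donnell, and Paredes~\cite{MOP20} proved that a random signing of an $n$-vertex regular graph is nearly Ramanujan if balls of radius much larger than $(\log\log n)^2$ contain at most one cycle. That hypothesis grows with $n$ and restricts even cycles. Non-bipartite Ramanujan graphs are now known to exist in every degree~\cite{HMY24} and can be constructed deterministically~\cite{OAI26}. Those results do not sign a prescribed graph.

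Proposition~\ref{prop:regular} is Xu's amplification argument~\cite{Xu26a} with a longer cycle in place of the triangle. The construction in Theorem~\ref{thm:lower} is different. It uses a bounded number of cycles, and this allows the base graph to be Ramanujan.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and recalls matching polynomials. Section~\ref{sec:ratio} proves the resolvent comparison and the two inequalities for $W$. Section~\ref{sec:bounds} derives the upper bounds and the algorithm. Section~\ref{sec:lower} contains the obstructions, and Section~\ref{sec:end} lists what remains open.

\section{Notation and polynomial background}\label{sec:prelim}

\subsection{Notation}

Graphs are simple, and they are finite except for covers in Section~\ref{sec:lower}. A weighted graph $G=(V,E)$ has weights $w_{uv}>0$ on its edges, and an unweighted graph has $w_{uv}=1$. For a signing $\sigma:E\to\{\pm1\}$, the symmetric matrix $A_\sigma$ has entry $\sigma_{uv}w_{uv}$ on edges and $0$ elsewhere. We write $\rho(A)$ for the operator norm, $u\sim v$ for adjacency, and $S-v$ for $S\setminus\{v\}$. The empty determinant equals $1$.

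We use two standard facts about a positive definite matrix $M$. Deleting row and column $u$ multiplies $\det M$ by $(M^{-1})_{uu}$. Bordering $M$ by a vector $\pm f$ and a diagonal entry $t$ multiplies $\det M$ by $t-f^\top M^{-1}f$, and the bordered matrix is positive definite exactly when this number is positive.

\subsection{Matching polynomials}

For $S\subseteq V$, let
\[
 \mu_S(z):=\sum_{M}(-1)^{|M|}z^{|S|-2|M|}\prod_{e\in M}w_e^2 ,
\]
where $M$ runs over the matchings of the induced graph $G[S]$. For $v\in S$ and $K=S-v$,
\begin{equation}\label{eq:rec}
 \mu_S(z)=z\,\mu_K(z)-\sum_{u\in K,\ u\sim v}w_{uv}^2\,\mu_{K-u}(z).
\end{equation}
The \emph{path tree} of $G$ at a vertex $o$ has as nodes the self-avoiding paths starting at $o$. The children of a path are its extensions by one edge.

\begin{lemma}[Heilmann--Lieb~\cite{HL72}, Godsil~\cite{God81}; see {\cite[Section~3]{MSS15}}]\label{lem:HL}
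The polynomial $\mu_V$ is real-rooted. If $m_G$ is its largest root, then $\mu_S(z)>0$ for all $S\subseteq V$ and all $z>m_G$. If $G$ is connected and unweighted, then $m_G$ is at most the spectral radius of any path tree of $G$. This spectral radius is at most $\rho(T_G)$, and at most $2\sqrt{d-1}$ when the maximum degree is at most $d$ and $d\ge2$.
\end{lemma}

\subsection{Lifts}

An $r$-lift of an unweighted graph assigns an $r\times r$ permutation matrix $P_{ab}$ to each directed edge, with $P_{ba}=P_{ab}^{-1}$. Let $U\subset\R^r$ be the space of vectors of sum zero. The \emph{new eigenvalues} are those of the symmetric operator
\[
 (\widehat Af)(a)=\sum_{b\sim a}P_{ab}f(b),\qquad f:V\to U .
\]
After relabeling the fibers, we may assume that $P_{ab}=I$ on any given spanning tree. For $r=2$ the operator $\widehat A$ is a signed adjacency matrix.

\section{Resolvent comparison and a ratio of determinants}\label{sec:ratio}

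Throughout this section, $g\ge5$ is odd and $G$ is a weighted graph of odd girth at least $g$. We fix parameters
\begin{equation}\label{eq:param}
 z>0,\qquad x\ge c_gz,\qquad \tau:=x-z,\qquad y:=x+\tau .
\end{equation}
By \eqref{eq:cg}, the condition $x\ge c_gz$ says that $\tau\ge2x\tan^2\frac{\pi}{2g-2}$.

\subsection{Comparing the two ends of the spectrum}

\begin{lemma}[A polynomial between two resolvents]\label{lem:poly}
There is a real polynomial $p$ of degree at most $g-3$ such that
\[
 \frac1{t+\tau}\le p(t)\le\frac1t\qquad(0<t\le2x).
\]
\end{lemma}

\begin{proof}
Put $\ell=g-1$. Decreasing $\tau$ only strengthens the claim, so assume that $\tau=2x\tan^2(\pi/2\ell)$. With $B=2x+\tau$, this reads $\tau=B\sin^2(\pi/2\ell)$. Let $T_\ell$ be the Chebyshev polynomial of the first kind, and define
\[
 F(t):=\frac12\Bigl(1-T_\ell\Bigl(1-\frac{2(t+\tau)}{B}\Bigr)\Bigr).
\]
If $t+\tau=B\sin^2\theta$, then $F(t)=\sin^2(\ell\theta)$. Thus $0\le F\le1$ on $[-\tau,2x]$, with $F(-\tau)=0$ and $F(0)=1$. It follows that $F_1(t):=\tau F(t)/(t+\tau)$ is a polynomial of degree $\ell-1$ with $F_1(0)=1$. So $p(t):=(1-F_1(t))/t$ is a polynomial of degree $\ell-2$. The bounds $0\le F_1(t)\le\tau/(t+\tau)$ are the two required inequalities.
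\end{proof}

Call $A$ \emph{admissible on $K\subseteq V$} if it is the matrix of a signing of $G[K]$ and $\rho(A)<x$. The empty matrix is admissible. Principal submatrices of admissible matrices are admissible.

\begin{proposition}[Resolvent comparison]\label{prop:compare}
Let $A$ be admissible on $K$. Let $f\in\R^K$ be supported on a single vertex, or on the neighbors of a vertex $v\notin K$. Put
\begin{equation}\label{eq:abh}
 a=f^\top(xI-A)^{-1}f,\qquad b=f^\top(xI+A)^{-1}f,\qquad h=f^\top(yI-A)^{-1}f .
\end{equation}
Then $h\le a$ and $h\le b$.
\end{proposition}

\begin{proof}
The first inequality holds because $y>x$.

Suppose that two vertices of the support of $f$, possibly equal, are joined by a walk of odd length $j\le g-3$. This walk is closed, or it can be closed by two edges through $v$. Either way $G$ has an odd closed walk of length less than $g$, and hence an odd cycle of length less than $g$. This is impossible, so $f^\top A^jf=0$ for every odd $j\le g-3$.

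Let $p$ be given by Lemma~\ref{lem:poly}. The matrices $p(xI-A)$ and $p(xI+A)$ differ only in odd powers of $A$ of degree at most $g-3$. The eigenvalues of $xI\pm A$ lie in $(0,2x)$. Therefore
\[
 h\le f^\top p(xI-A)f=f^\top p(xI+A)f\le b. \qedhere
\]
\end{proof}

\subsection{Deleting and inserting a vertex}

For admissible $A$, define the positive number $W(A)$ and the symmetric matrix $N(A)$ by
\begin{align*}
 W(A)&:=\frac{\det(xI-A)\det(xI+A)}{\det(yI-A)},\\
 N(A)&:=(xI-A)^{-1}+(xI+A)^{-1}-(yI-A)^{-1}.
\end{align*}
In the notation of \eqref{eq:abh}, we have $f^\top N(A)f=a+b-h$.

\begin{lemma}[Deletion]\label{lem:delete}
Let $A$ be admissible on $K$, let $u\in K$, and let $A^{(u)}$ be its restriction to $K-u$. Then
\[
 W(A^{(u)})\ge N(A)_{uu}\,W(A).
\]
\end{lemma}

\begin{proof}
Take $f=e_u$ in \eqref{eq:abh}. Then $h>0$, and Proposition~\ref{prop:compare} gives
\[
 \frac{W(A^{(u)})}{W(A)}=\frac{ab}{h}=a+b-h+\frac{(a-h)(b-h)}{h}\ge a+b-h. \qedhere
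\]
\end{proof}

\begin{lemma}[Insertion]\label{lem:insert}
Let $A$ be admissible on $K$, and let $v\notin K$. Suppose that
\[
 s:=\sum_{u\in K,\ u\sim v}w_{uv}^2\,N(A)_{uu}<z .
\]
Then $A$ extends to a matrix $A'$ that is admissible on $K\cup\{v\}$ and satisfies
\[
 W(A')\ge(z-s)\,W(A).
\]
\end{lemma}

\begin{proof}
Write $N=N(A)$. The new column $f$ has entries $f_u=\pm w_{uv}$ for $u\sim v$. Order these neighbors, and choose the signs in turn so that $f_u\sum_{u'<u}N_{uu'}f_{u'}\le0$. Then $a+b-h=f^\top Nf\le s<z$.

By Proposition~\ref{prop:compare}, both $a$ and $b$ are at most $a+b-h$. So $x-a$ and $x-b$ are positive. These are the Schur complements of $xI-A'$ and $xI+A'$, so $A'$ is admissible.

Put $\alpha=x-h$ and $\Delta=x-(a+b-h)$. Then $0<\Delta\le\alpha$, and
\[
 (x-a)(x-b)=\alpha\Delta+(a-h)(b-h)\ge\alpha\Delta .
\]
Since $y-h=\alpha+\tau$, we conclude that
\[
 \frac{W(A')}{W(A)}=\frac{(x-a)(x-b)}{y-h}\ge\frac{\alpha\Delta}{\alpha+\tau}
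 =\Delta-\frac{\tau\Delta}{\alpha+\tau}\ge\Delta-\tau\ge z-s. \qedhere
\]
\end{proof}

\section{Two-sided bounds for graph signings}\label{sec:bounds}

\subsection{Comparison with the matching polynomial}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $z>m_G$ and take $x=c_gz$ in \eqref{eq:param}. By Lemma~\ref{lem:HL}, all the numbers $\mu_S:=\mu_S(z)$ are positive. Let $Z(S)$ be the maximum of $W$ over the matrices admissible on $S$, with $Z(S)=0$ if there are none. Thus $Z(\varnothing)=\mu_\varnothing=1$. We prove by induction on $|S|$ that
\begin{equation}\label{eq:induct}
 \frac{Z(S)}{\mu_S}\ge\frac{Z(S-v)}{\mu_{S-v}}\qquad\text{for all }v\in S .
\end{equation}

Put $K=S-v$. The induction hypothesis gives $Z(K)\ge\mu_K>0$. Choose an admissible $A$ on $K$ with $W(A)=Z(K)$. For $u\in K$, Lemma~\ref{lem:delete} and the induction hypothesis give
\[
 N(A)_{uu}\le\frac{Z(K-u)}{Z(K)}\le\frac{\mu_{K-u}}{\mu_K}.
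\]
By \eqref{eq:rec}, the quantity $s$ in Lemma~\ref{lem:insert} therefore satisfies
\[
 z-s\ge z-\sum_{u\in K,\ u\sim v}w_{uv}^2\frac{\mu_{K-u}}{\mu_K}=\frac{\mu_S}{\mu_K}>0 .
\]
That lemma gives $Z(S)\ge Z(K)\mu_S/\mu_K$, which is \eqref{eq:induct}.

It follows that $Z(V)\ge\mu_V>0$, so some signing has $\rho(A_\sigma)<c_gz$. There are finitely many signings, and we may let $z$ decrease to $m_G$. The last assertion follows by applying Lemma~\ref{lem:HL} to each component.
\end{proof}

\subsection{Graphs with a short cycle through every vertex}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
We may assume that $G$ is connected. Put $q=d-1$ and $\delta=(4q)^{-R}$. We first show that
\begin{equation}\label{eq:gain}
 m_G<(2-\delta)\sqrt q .
\end{equation}

Fix a path tree of $G$. Every node other than the root has at most $q$ children. Call it \emph{deficient} if it has fewer. Every such node has a deficient descendant, possibly itself, within $R-1$ steps. To see this, let the path end at $v$, and take a cycle of length at most $R$ through $v$. Leave $v$ along an edge of the cycle other than the last edge of the path, and follow the cycle while the path stays self-avoiding. When this stops, the endpoint has two distinct neighbors on the path, so the node is deficient.

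Let $z=(2-\delta)\sqrt q$, and apply Gaussian elimination to $zI$ minus the adjacency matrix of the tree, starting from the leaves. The pivot at a node is $z$ minus the sum of the reciprocals of the pivots at its children. Put $\gamma_j=(4q)^{-j-1}$. We claim that the pivot at a non-root node is at least $\sqrt q/(1-\gamma_j)$, where $j\le R-1$ is the distance to its nearest deficient descendant.

By induction, each child contributes at most $1/\sqrt q$ to the sum. If $j>0$, one child contributes at most $(1-\gamma_{j-1})/\sqrt q$. If $j=0$, a child is missing, which gives the same bound because $\gamma_{-1}=1$. Since $\delta\le\gamma_j\le1/8$, the pivot is at least
\[
 \sqrt q\Bigl(1-\delta+\frac{\gamma_{j-1}}q\Bigr)\ge\sqrt q\,(1+3\gamma_j)\ge\frac{\sqrt q}{1-\gamma_j}.
\]
This proves the claim. The pivot at the root is at least $z-d/\sqrt q=\sqrt q\,(1-\delta-1/q)>0$. All pivots are positive, so Lemma~\ref{lem:HL} gives \eqref{eq:gain}.

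Let $g$ be the least odd integer with $g\ge4(4d)^{R/2}$. Then $g-1\ge4/\sqrt\delta$. Since $\tan t\le4t/\pi$ on $[0,\pi/4]$, we get $2\tan^2\frac{\pi}{2g-2}\le\delta/2$. Hence $c_g(1-\delta/2)\le1$, and Theorem~\ref{thm:main} completes the proof.
\end{proof}

\subsection{A deterministic algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Assume that $G$ is connected and has $n$ vertices. Put $q=d-1$ and $\xi=1+\eps/10$. Choose rationals $\gamma$ and $x$ of polynomial bit length with
\[
 q^{-1/2}\le\gamma\le\xi q^{-1/2},\qquad z:=q\gamma+\xi/\gamma,\qquad c_gz\le x\le\xi c_gz .
\]
Then $z\le2\xi\sqrt q$, so $x<(1+\eps)2c_g\sqrt q$. Also $\gamma(z-q\gamma)=\xi$, and $z>d\gamma$ because $\gamma<1$.

Maintain a matrix $A$ admissible on a set $K$, initially empty. Keep the other vertices on a stack. Order the initial stack using a spanning tree, so that every vertex except the bottom one has a neighbor below it. While the stack is nonempty, let $v$ be its top vertex and do the following.
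\begin{itemize}
\item If some neighbor $u\in K$ of $v$ has $N(A)_{uu}>\gamma$, delete $u$ from $K$ and push it onto the stack.
\item Otherwise, pop $v$ and insert it by Lemma~\ref{lem:insert}. The lemma applies because $s\le d\gamma<z$.
\end{itemize}
Both moves preserve the ordering property of the stack. So at every insertion except the final one, $v$ has at most $q$ neighbors in $K$.

Consider the score $\gamma^{|K|}W(A)$, which starts at $1$. A deletion increases it, by Lemma~\ref{lem:delete}. A non-final insertion multiplies it by at least $\gamma(z-q\gamma)=\xi$. On the other hand $W(A)\le\det(xI+A)\le(2x)^{|K|}$, and $2\gamma x\le4\xi^3c_5<9$. So the score never exceeds $9^n$. There are therefore $O(n/\eps)$ insertions, and at most as many deletions. Each move inverts three rational matrices of polynomial bit length. At termination $A$ is admissible on $V$.
\end{proof}

\section{The obstructions}\label{sec:lower}

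\subsection{The construction}

Fix an even $r\ge2$ and put
\[
 k=4r-5,\qquad \beta=\frac1{48(k+1)},\qquad D=\frac8\beta=1536(r-1).
\]
For an integer $L\ge2$ and an odd $g\ge3$, the \emph{comb} $H$ is a cycle of length $g$ with $D$ pendant paths of $L$ edges attached at each vertex. We call these paths \emph{teeth} and their ends \emph{tips}. Take $k$ copies $H_1,\dots,H_k$ of $H$, choose one tip in each, and identify the chosen tips to a single vertex $o$. The resulting graph $G$ is connected and planar. It has girth $g$ and maximum degree $D+2$.

Let $\lambda\ge\sqrt D$ be the Perron eigenvalue of $H$. Normalize the Perron vector $\varphi$ to equal $1$ on the cycle. Let $\varphi_0=1,\varphi_1,\dots,\varphi_L$ be its values along a tooth, and put $\eta=\varphi_L$. Neither $\lambda$ nor $\eta$ depends on $g$. We assume that
\begin{equation}\label{eq:weak}
 \lambda\eta^2g\le\beta^3/5 .
\end{equation}

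The eigenvalue equation gives $\varphi_{L-1}=\lambda\eta$. By induction from the tip it also gives $\varphi_j/\varphi_{j-1}\le2/\lambda$ for all $j$. Since $4/\lambda^2\le4/D=\beta/2$, summing a geometric series yields
\begin{equation}\label{eq:norm}
 \|\varphi\|^2+\eta^2\le g\Bigl(1+\frac{4}{1-\beta/2}\Bigr)+1\le6g .
\end{equation}

\subsection{The new eigenvalues of a lift}

\begin{proposition}\label{prop:lift}
Every $r$-lift of $G$ has a new eigenvalue of absolute value at least $\lambda\bigl(1+\eta^2/(6g)\bigr)$.
\end{proposition}

\begin{proof}
Remove one edge from each cycle to get a spanning tree, and assume that the lift is trivial on it. Let $\chi$ be the proper $\pm1$ coloring of this tree with $\chi(o)=1$. The cycles are odd, so the two ends of each removed edge have the same color.

Let $P_i$ be the permutation on the removed edge of $H_i$. If $P_i$ has at least two cycles, it fixes a nonzero vector of $U$. Otherwise it is a single cycle of even length, and it negates the alternating vector. So $P_iv_i=s_iv_i$ for a unit vector $v_i\in U$ and a sign $s_i$.

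Choose a sign $s$ for which $J=\{i:s_i=s\}$ has at least $2(r-1)$ elements. Put $\psi=\varphi$ if $s=1$ and $\psi=\chi\varphi$ if $s=-1$. For $i\in J$, the function $\psi v_i$ is an eigenvector, with eigenvalue $\lambda$, of the operator $s\widehat A$ restricted to $H_i$.

Since $\dim U=r-1$, taking the trace shows that $\sum_{i\in J}v_iv_i^\top$ has an eigenvalue $\kappa\ge2$. Let $e\in U$ be a corresponding unit eigenvector, and put $a_i=\ip{v_i}{e}$. Then $\sum_{i\in J}a_i^2=\kappa$. Define
\[
 f=a_i\psi v_i\ \text{ on }H_i-o\ \ (i\in J),\qquad f(o)=\kappa\eta e,
\]
and $f=0$ elsewhere.

We evaluate the quadratic form of $s\widehat A-\lambda I$ at $f$. The form on $H_i$ vanishes at $\psi v_i$, and the terms involving $o$ contribute $2\lambda\eta^2-\lambda\eta^2$ to it. Hence $H_i-o$ contributes $-a_i^2\lambda\eta^2$ to the form at $f$. The edges at $o$ contribute $2\kappa^2\lambda\eta^2$, and $o$ itself contributes $-\kappa^2\lambda\eta^2$. Also $\|f\|^2=\kappa(\|\varphi\|^2-\eta^2)+\kappa^2\eta^2$. By \eqref{eq:norm},
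\[
 \frac{\ip{f}{(s\widehat A-\lambda I)f}}{\|f\|^2}
 =\frac{(\kappa-1)\lambda\eta^2}{\|\varphi\|^2+(\kappa-1)\eta^2}
 \ge\frac{\lambda\eta^2}{\|\varphi\|^2+\eta^2}\ge\frac{\lambda\eta^2}{6g}. \qedhere
\]
\end{proof}

\subsection{The universal cover and the adjacency spectrum}

The universal cover of $H$ is an infinite comb whose spine is $\Z$. The function $\varphi$ lifts to it. On either comb, a finitely supported function $f=\varphi u$ satisfies the ground-state identity
\begin{equation}\label{eq:ground}
 \ip{f}{(\lambda I-A)f}=\sum_{\text{edges }ab}\varphi(a)\varphi(b)\,(u_a-u_b)^2 .
\end{equation}

\begin{lemma}\label{lem:tooth}
Let $\mathcal E$ be the part of the sum \eqref{eq:ground} that comes from one tooth, and let $u_{\rm base}$ and $u_{\rm tip}$ be the values of $u$ at its ends. Then
\begin{align}
 (1-\beta)\lambda\eta^2u_{\rm tip}^2&\le\mathcal E+(2/\beta)\lambda\eta^2u_{\rm base}^2,\label{eq:t1}\\
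 k\beta\lambda\eta^2u_{\rm tip}^2&\le\mathcal E+2k\beta\lambda\eta^2u_{\rm base}^2.\label{eq:t2}
\end{align}
\end{lemma}

\begin{proof}
The last edge of the tooth has coefficient $\lambda\eta^2$. Each step toward the base multiplies the coefficient by at least $\lambda^2/4\ge2/\beta$. So the reciprocals of the coefficients sum to at most $(t\lambda\eta^2)^{-1}$, where $t=1-\beta/2$. By Cauchy--Schwarz, $\mathcal E\ge t\lambda\eta^2(u_{\rm tip}-u_{\rm base})^2$. For $0<s<t$ and real $a,b$, we have
\[
 sa^2\le t(a-b)^2+\frac{st}{t-s}\,b^2 .
\]
Apply this with $s=1-\beta$ and with $s=k\beta$.
\end{proof}

\begin{proposition}\label{prop:cover}
We have $\lambda\le\rho(T_G)\le\lambda\bigl(1+\eta^2/(12g)\bigr)$.
\end{proposition}

\begin{proof}
The tree $T_G$ is a union of infinite combs, glued at the lifts of $o$, which we call \emph{junctions}. Each junction lies in $k$ combs. In each comb, the junctions are tips of teeth based at every $g$-th vertex of the spine.

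For the lower bound, work in one comb and let $u$ be the indicator of a long interval of the spine together with its teeth. The right side of \eqref{eq:ground} equals $2$, while $\|f\|$ is arbitrarily large.

For the upper bound, let $f$ be finitely supported on $T_G$. Then $\ip{f}{(\lambda I-A)f}$ is the sum of \eqref{eq:ground} over all combs, minus $(k-1)\lambda f(c)^2$ for each junction $c$. Choose a root comb, so that each junction has one parent comb and $k-1$ child combs. Charge $(1-\beta)\lambda f(c)^2$ to each child and $(k-1)\beta\lambda f(c)^2$ to the parent.

Each comb is a child of at most one junction. Number its spine so that the teeth ending in junctions are based at $g\Z$, with that junction, if there is one, above $0$. By Lemma~\ref{lem:tooth}, the contribution of this comb after the charges is at least
\begin{equation}\label{eq:line}
 \mathcal S-\lambda\eta^2\Bigl(\frac2\beta u_0^2+2k\beta\sum_{j\in g\Z}u_j^2\Bigr),
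 \qquad\text{where }\mathcal S=\sum_{j\in\Z}(u_j-u_{j+1})^2 .
\end{equation}

Let $I$ be an interval of $\ell$ integers, and let $\mathcal S_I$ be the part of $\mathcal S$ inside $I$. For $i,j\in I$ we have $u_j^2\le2u_i^2+2\ell\mathcal S_I$. Average over $i\in I$. Use this once for an interval of length $g/\beta^2$ containing $0$, and once for a partition of $\Z$ into intervals of length $g$. With $\mathcal M=\sum_{j\in\Z}u_j^2$, we obtain
\[
 u_0^2\le\frac{2\beta^2}{g}\mathcal M+\frac{2g}{\beta^2}\mathcal S,\qquad
 \sum_{j\in g\Z}u_j^2\le\frac2g\mathcal M+2g\mathcal S .
\]
So \eqref{eq:line} is at least
\[
 \Bigl(1-\lambda\eta^2g\Bigl(\frac4{\beta^3}+4k\beta\Bigr)\Bigr)\mathcal S-\frac{4(k+1)\beta\lambda\eta^2}{g}\mathcal M
 \ge-\frac{\lambda\eta^2}{12g}\mathcal M ,
\]
by \eqref{eq:weak}. The spines are disjoint and $u=f$ on them, so the values of $\mathcal M$ sum to at most $\|f\|^2$. This bounds the top of the spectrum of $T_G$. That spectrum is symmetric because $T_G$ is bipartite.
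\end{proof}

\begin{proposition}\label{prop:raman}
The graph $G$ is Ramanujan.
\end{proposition}

\begin{proof}
We show that all eigenvalues except the largest lie in $[-\lambda,\lambda]$. This suffices by Proposition~\ref{prop:cover}. Every component of $G-o$ is a subgraph of $H$. By Cauchy interlacing, the second largest eigenvalue of $G$ is at most $\lambda$.

For the smallest eigenvalue, consider one comb $H_i$. Number its cycle $0,\dots,g-1$, with the tooth ending in $o$ based at $0$. Let $\chi$ be a proper $\pm1$ coloring of $H_i$ minus the edge $\{g-1,0\}$, and write $f=\chi\varphi u$. Then $\ip{f}{(\lambda I+A_{H_i})f}$ equals the sum in \eqref{eq:ground}, except that the term of this edge is $(u_{g-1}+u_0)^2$. Since
\[
 2u_0=\sum_{j=0}^{g-2}(u_j-u_{j+1})+(u_{g-1}+u_0),
\]
the cycle contributes at least $4u_0^2/g$. By \eqref{eq:weak}, this is at least $(2/\beta)\lambda\eta^2u_0^2$. Now \eqref{eq:t1} gives $\ip{f}{(\lambda I+A_{H_i})f}\ge(1-\beta)\lambda f(o)^2$. Summing over the combs,
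\[
 \ip{f}{(\lambda I+A_G)f}\ge\bigl(k(1-\beta)-(k-1)\bigr)\lambda f(o)^2\ge0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Under \eqref{eq:weak}, the three propositions show that $G$ is Ramanujan and that every $r$-lift has a new eigenvalue of absolute value at least $\bigl(1+\eta^2/(13g)\bigr)\rho(T_G)$. It remains to choose the parameters. Implied constants below depend only on $r$.

Write $\lambda=2\cosh\theta$, and note that $\theta\ge1$. Then
\[
 \varphi_j=\frac{\sinh((L+1-j)\theta)}{\sinh((L+1)\theta)},\qquad \lambda=2+D\varphi_1 .
\]
Hence $2\cosh\theta-2-De^{-\theta}=O(e^{-2L})$. The function on the left is negative at $1$ and has derivative at least $1$ on $[1,\infty)$. If $\theta_*$ is its zero there, then $\theta=\theta_*+O(e^{-2L})$. Therefore $\eta=\Theta(e^{-L\theta_*})$.

For large $L$, let $g_L$ be the largest odd integer satisfying \eqref{eq:weak}. Then $g_L=\Theta(\eta^{-2})=\Theta(e^{2L\theta_*})$. Given $g$, we can thus choose $L$ with $g\le g_L=O(g)$. Build $G$ with cycles of length $g_L$. Its excess is at least $\eta^2/(13g_L)=\Omega(g^{-2})$.
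\end{proof}

\begin{remark}
Every rotation of $\R^3$ fixes a unit vector. So, for the graph built with $r=4$, the proof of Proposition~\ref{prop:lift} applies with $s=1$ to every labeling of the edges by elements of $SO(3)$. The resulting operator always has an eigenvalue above $\rho(T_G)$. Thus even the one-sided theorem of~\cite{HPS18} does not extend to all nontrivial irreducible representations. It fails for the three-dimensional representations of $A_5$.
\end{remark}

\subsection{Regular graphs}

The following shows that the hypothesis on short cycles cannot be dropped from Corollary~\ref{cor:exact}.

\begin{proposition}\label{prop:regular}
For every $d\ge3$ and every odd $g\ge3$, some $d$-regular graph of odd girth $g$ has $\rho(A_\sigma)>2\sqrt{d-1}$ for all signings.
\end{proposition}

\begin{proof}
Put $q=d-1$. For a rooted signed graph with $\rho(A)<\lambda$, its two \emph{responses} $h_\pm$ are $\sqrt q$ times the root entries of $(\lambda I\mp A)^{-1}$. Join a new root to the roots of $q$ disjoint graphs. If the result still has spectral radius below $\lambda$, its responses are
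\begin{equation}\label{eq:join}
 h_\pm=\bigl(\lambda/\sqrt q-\overline h_\pm\bigr)^{-1}>0,
\end{equation}
where $\overline h_\pm$ is the average of the $q$ old responses.

First take $\lambda=2\sqrt q$. The responses of the complete $q$-ary tree of height $M$ increase to $1$ as $M\to\infty$. Form a \emph{seed} from a rooted $g$-cycle by joining $d-3$ such trees to the root and $d-2$ to each other vertex. Eliminate the trees and let $M\to\infty$. The diagonal entries on the cycle become $q^{1/2}+q^{-1/2}$, with an extra $q^{-1/2}$ at the root.

Put $t=q^{-g/2}$ and $\nu=1-2/q$. Without the extra term, the root entry of the inverse is $(q^{1/2}-q^{-1/2})^{-1}(1\pm t)/(1\mp t)$. Both signs occur, one for each response, because $g$ is odd. Including the extra term, the two limiting responses are
\[
 \frac{1+t}{1-\nu t}\qquad\text{and}\qquad\frac{1-t}{1+\nu t}
\]
in some order, for every signing. They are distinct, less than $3$, and have mean $(1+\nu t^2)/(1-\nu^2t^2)\ge1$.

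Let $Q_0$ be the join of one seed and $q-1$ trees. By strict convexity in \eqref{eq:join}, for large $M$ there is $h_0>1$ such that every signing of $Q_0$ has mean response greater than $h_0$. Choose $\lambda>2\sqrt q$ so close to $2\sqrt q$ that this remains true, and that both fixed points of $\Phi(h)=(\lambda/\sqrt q-h)^{-1}$ lie below $h_0$. The iterates $h_{j+1}=\Phi(h_j)$ then increase until $h_j\ge\lambda/\sqrt q$ for some $j$.

Let $Q_{i+1}$ be the join of $q$ copies of $Q_i$. Suppose that a signing of $Q_{j+1}$ has spectral radius below $\lambda$. By Jensen's inequality, each copy of $Q_i$ in it has mean response at least $h_i$, for $i\le j$. This contradicts the positivity in \eqref{eq:join} at the root of $Q_{j+1}$.

Finally, take two copies of $Q_{j+1}$, join each vertex of degree less than $d$ to its twin, and repeat until the graph is $d$-regular. This preserves the odd girth and keeps $Q_{j+1}$ as an induced subgraph.
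\end{proof}

\section{Concluding remarks}\label{sec:end}

Theorem~\ref{thm:main} extends the two-sided bound of Marcus, Spielman, and Srivastava from bipartite graphs to graphs of odd girth $g$, at a relative cost of order $g^{-2}$. By \eqref{eq:theta}, this order is correct for general graphs. Relative to $m_G$, the best asymptotic coefficient of $g^{-2}$ lies between $\pi^2/8$ and $\pi^2/2$.

Several questions remain open. For regular graphs the error is $O(g^{-2})$ and is not zero, but we do not know its true order. For odd girth at most $7$, our bound does not improve on the coefficient $\sqrt5$ of~\cite{Bei26b}, so the best universal constant is still unknown. Whether every regular Ramanujan graph has a Ramanujan $2$-lift is also not decided here.

The obstruction in Theorem~\ref{thm:lower} depends on the parity of $r$. When $r$ is odd, an $r$-cycle has neither $1$ nor $-1$ as an eigenvalue on $U$. It would be interesting to know whether every graph has a $3$-lift whose new eigenvalues all lie in $[-\rho(T_G),\rho(T_G)]$.

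\end{document}
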